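\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hm}{\mathcal H^{m-1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Sharp Gauss--Green and Stokes-Type Theorems on $C^1$ Surfaces of Arbitrary Codimension in $\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
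We prove the Gauss--Green formula for regions with corners in oriented $C^1$ surfaces of $\ell^2$, with no integrability assumption beyond the absolute convergence of its two sides. In finite codimension, nothing further is asked of the surface. In infinite codimension, we assume that its Gaussian weight is locally bounded away from zero on finite-dimensional slices. A counterexample built from a Nikodym set shows that no integrability condition on the reciprocal of the weight can replace this bound. It also shows that the Gauss--Green theorem of Wang, Yu and Zhang fails, as stated, in infinite codimension. We further prove the formula for Sobolev functions and their traces under a sharp growth condition, derive a Stokes-type identity, and answer two questions of these authors.
\end{abstract}

\tableofcontents

\section{Introduction}

An infinite-dimensional Gauss--Green formula needs a measure on the region, a measure on its boundary, and a way to pass from local to global identities without local compactness. For Gaussian measures, these have been supplied in several settings.

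\begin{itemize}
\item Goodman \cite{Goo} proved a divergence theorem in abstract Wiener spaces. Airault and Malliavin \cite{AM} and Feyel and de La Pradelle \cite{FL} constructed surface measures of finite codimension. Shamarova \cite{Sha} proved a Stokes formula for forms of finite codegree.
\item For subsets of the ambient space, Hino \cite{Hin} treated sets of finite perimeter by finite-dimensional slicing. Traces of Sobolev functions were studied by Celada and Lunardi \cite{CL} and, more recently, in \cite{WYZZZ}.
\item Continuing \cite{YZ}, Wang, Yu and Zhang \cite{WYZ} constructed a measure $\mu_S$ on surfaces $S\subset\ell^2$ whose dimension and codimension may both be infinite. Theirs is the work closest to ours, and we use their measures and normal fields.
\end{itemize}

The main theorem of \cite{WYZ}, Theorem 6.1, asserts that
\begin{equation}\label{GG}
-\sum_{i=1}^\infty\int_D\Big(D_ig-\frac{x_i}{a_i^2}g\Big)N_i\dd\mu_S=\int_{\partial D}g\,N_\partial\dd\mu_{\partial D},
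\end{equation}
where $N_i$ and $N_\partial$ are components of the normal fields of $S$ and $\partial D$. Its hypotheses are the following. The graph maps of $S$ have continuous second partial derivatives on finite-dimensional slices, and are differentiable along coordinate lines in a strong weighted norm. The density of $\mu_S$ is bounded in each chart. Near a boundary point, $D$ is part of a cylinder in a coordinate direction, which excludes even a spherical cap. The measure $\mu_{\partial D}$ is $\sigma$-finite. Finally, $g$ satisfies five integrability conditions.

One would like \eqref{GG} to hold on every oriented $C^1$ surface as soon as both sides converge absolutely. We prove this in finite codimension and disprove it in infinite codimension, where we find a condition that restores it.

Theorem \ref{main} establishes \eqref{GG} for $C^1$ surfaces and for regions given locally by finitely many $C^1$ inequalities, with no transversality. The function $g$ is differentiable along $S$, and absolute convergence is the only integrability assumption. Second derivatives, weighted norms, upper bounds on the density and the cylinder condition are not needed. The one remaining condition on $S$ is a local \emph{lower} bound, on finite-dimensional slices, for the Gaussian weight $w$ of the dependent coordinates. It holds automatically in finite codimension.

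Theorem \ref{counter} shows that this bound cannot be replaced by integrability of $\Phi(1/w)$, however fast $\Phi$ grows. The example is a closed $C^\infty$ surface with a smooth cylindrical function, and it satisfies every hypothesis of \cite[Theorem 6.1]{WYZ}. That theorem is therefore false as stated in infinite codimension. Its proof treats certain functions as $C^1$ on finite-dimensional slices, whereas its hypotheses control $w$ only along coordinate lines.

Theorem \ref{sobolev} extends the formula to Sobolev functions and their traces, with no lower bound on $w$ and under a sharp growth condition. It contains every case of \cite[Theorem 6.1]{WYZ} in which the weighted function is indeed $C^1$ on slices. Corners and Sobolev functions were both left for future work in \cite{WYZ}. We also answer two questions asked there. The boundary measure is always $\sigma$-finite (Proposition \ref{sigma}), and Borel measurability does not follow from the differentiability assumptions (Example \ref{borel}).

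Our local argument splits a Jacobian vector field into curves by Federer's slicing theory \cite{Fed}, in the spirit of the superposition principles of \cite{Smi,ARV}. The passage to global identities adapts the cutoff method of Gaffney \cite{Gaf} and Karp \cite{Kar}, together with the idea of truncating to compact sets used in \cite{Goo,WYZ,WYZZZ}. The counterexample rests on the sets of Nikodym \cite{Nik}, Davies \cite{Dav} and Falconer \cite{Fal}. It contrasts with the theorem of Maslyuchenko and Mykhaylyuk \cite{MM} that separately differentiable solutions of $u_x+u_y=0$ in the plane are constant along characteristics.

Section 2 fixes notation and proves two lemmas. Section 3 treats regions with corners. The local and global formulas are proved in Sections 4 and 5, and the counterexample in Section 6. Section 7 gives the Stokes-type identity.

\section{Preliminaries}

\subsection{Surfaces and their measures}

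Fix $a_i>0$ with $\sum_ia_i<\infty$, and put $p_i(s)\triangleq(2\pi a_i^2)^{-1/2}e^{-s^2/(2a_i^2)}$. For $I\subset\N$, let $P_I$ be the coordinate projection and $\mu_I\triangleq\prod_{i\in I}p_i(x_i)\dd x_i$ the Gaussian measure on $P_I\ell^2$; $\mu_\emptyset$ is a unit mass. Write $Q_n\triangleq P_{\{n+1,n+2,\ldots\}}$. We use $D_i$ for partial derivatives in $\ell^2$ and $\partial_k$ for those in a chart, and we set
\[
\delta_ig\triangleq D_ig-\frac{x_i}{a_i^2}g,\qquad H^k\triangleq\Big\{x\in\ell^2:\sum_i\frac{x_i^2}{a_i^{2k}}<\infty\Big\}\quad(k=1,2).
\]
A \emph{slice} is an affine subspace $z+P_A\ell^2$ with $A$ finite. The class $C^1_\F$ consists of the functions that are $C^1$ on every slice. We write $I\sim J$ if $I\setminus J$ and $J\setminus I$ have the same finite cardinality. A set $I_0\subset\N$ with at least two elements is fixed.

\begin{definition}\label{surface}
An oriented $C^1$ surface is a set $S\subset\ell^2$ with a given cover by relatively open sets $\varphi(U)$, called charts. Here $I\sim I_0$, the set $U\subset P_I\ell^2$ is open, and $\varphi(z)=z+f(z)$ with $f\in C^1(U;P_{\N\setminus I}\ell^2)$. For $J\sim I$, put
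\[
\Delta_J\triangleq\det(\partial_k\varphi_j)_{j\in J\cap[1,n],\,k\in I\cap[1,n]},
\]
which is independent of $n$ for large $n$. Each chart carries a sign $\varepsilon=\pm1$, and $\varepsilon\varepsilon'\Delta_{I'}>0$ on its overlap with any chart with data $I',\varepsilon'$. We also require that, at every point of $U$,
\begin{equation}\label{finite}
n_I\triangleq\Big(\sum_{J\sim I}\Delta_J^2\Big)^{1/2}<\infty,\qquad\sum_{j\notin I}|\log p_j(\varphi_j)|<\infty.
\end{equation}
The weight of the chart is $w\triangleq\prod_{j\notin I}p_j(\varphi_j)\in(0,\infty)$.
\end{definition}

Restrictions of charts to open subsets also count as charts. Condition \eqref{finite} says that the density of the surface measure is finite, and it is part of the hypotheses of \cite[Theorem 6.1]{WYZ}. There all the signs are $+1$. By \cite[Sections 4 and 5]{WYZ}, the local expressions
\[
\mathrm d\mu_S=n_Iw\dd\mu_I,\qquad n_J^S=\varepsilon\Delta_J/n_I
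\]
define a Borel measure on $S$ and Borel functions with $\sum_J(n_J^S)^2=1$. The Cauchy--Binet formula and Hadamard's inequality give, for the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
1+\|Df\|_{HS}^2\leqslant n_I^2\leqslant\prod_{k\in I}(1+\|\partial_kf\|^2)\leqslant\exp\|Df\|_{HS}^2.
\end{equation}

Throughout, $L$ is a set with $L\sim I_0\setminus\{k\}$ for $k\in I_0$. Put
\[
n^S_{(i,L)}\triangleq(-1)^{\#\{j\in L:\,j<i\}}\,n^S_{L\cup\{i\}}\quad(i\notin L),\qquad n^S_{(i,L)}\triangleq0\quad(i\in L),
\]
and abbreviate $N_i\triangleq n^S_{(i,L)}$. In \cite{WYZ}, finite rearrangements of $L$ are also allowed. They multiply both sides of \eqref{GG} by the same sign.

\subsection{Two lemmas from real analysis}

Let $m\geqslant2$, and let $\pi$ be a $C^1$ map from an open subset of $\R^m$ to $\R^{m-1}$. Its \emph{Jacobian field} $b$ is defined by
\[
b\cdot e=\det(e,\nabla\pi_1,\ldots,\nabla\pi_{m-1}),\qquad e\in\R^m.
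\]
Mollifying $\pi$ shows that $b$ is a locally uniform limit of smooth divergence-free fields. For a set $E$ of finite perimeter, $\partial^*E$ is its reduced boundary and $\nu$ its outer normal.

\begin{lemma}\label{curves}
Let $E\subset\R^m$ be a compact set of finite perimeter, and let $\pi$ be $C^1$ near $E$. For almost every $v\in\R^{m-1}$ there is a countable family $\mathcal C_v$ of Lipschitz curves $\gamma:[0,l_\gamma]\to E$, all but finitely many of them closed, such that $b(\gamma)\ne0$ and $\dot\gamma=b(\gamma)/|b(\gamma)|$ almost everywhere, and
\begin{align}
\int_{E\cap\{b\ne0\}}h\dd t&=\int\sum_{\gamma\in\mathcal C_v}\int_\gamma\frac h{|b|}\dd s\dd v,\label{c1}\\
\int_{\partial^*E}u\,b\cdot\nu\dd\Hm&=\int\sum_{\gamma\in\mathcal C_v}\big(u(\gamma(l_\gamma))-u(\gamma(0))\big)\dd v.\label{c2}
\end{align}
Here $h$ and $u$ are Borel functions, $h$ is nonnegative or integrable, and $u\,b\cdot\nu$ is integrable on $\partial^*E$.
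\end{lemma}

\begin{proof}
Let $R$ be the integral current of integration over $E$. Let $R_v$ be integration over $E\cap\pi^{-1}(v)\cap\{b\ne0\}$, with multiplicity one and orientation $b/|b|$. By \cite[4.3.1, 4.3.6, 4.3.8]{Fed}, for almost every $v$ this is an integral current, and $R_v$ and $\partial R_v$ are, up to sign, the slices of $R$ and $\partial R$ by $\pi$.

By \cite[4.2.25]{Fed}, an integral $1$-current is a countable sum of Lipschitz curves, with no cancellation of mass or of boundary mass. Let $\mathcal C_v$ consist of these curves for $R_v$, parametrized by arclength. They have the stated properties, and their length measures add up to $\|R_v\|$. Since $|b|$ is the Jacobian of $\pi$, \eqref{c1} is the coarea formula.

The sum in \eqref{c2} equals $\partial R_v(u)$. For smooth $u$, \eqref{c2} follows from \eqref{c1} with $h=b\cdot\nabla u$, because $b$ is divergence-free. By \cite[4.3.2]{Fed}, the measure $\int\|\partial R_v\|\dd v$ equals $|b\cdot\nu|\Hm$ restricted to $\partial^*E$. Hence \eqref{c2} extends to all the stated functions $u$.
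\end{proof}

\begin{lemma}\label{oneD}
Let $\xi:[0,l]\to\R$ have finite Dini derivatives at every point. Let $d_j$ be countably many absolutely continuous functions with $\sum_j|d_j|<\infty$ everywhere, and suppose that $G\triangleq\sum_jd_j$ is bounded below. If
\[
e^G\Big(|\xi'|+\sum_j|\xi d_j'|\Big)\in L^1(0,l),
\]
then $u\triangleq\xi e^G$ and $h\triangleq e^G(\xi'+\sum_j\xi d_j')$ satisfy $u(l)-u(0)=\int_0^lh\dd s$.
\end{lemma}

\begin{proof}
A function with finite Dini derivatives is continuous, is differentiable almost everywhere, and has Lusin's property (N). It is therefore absolutely continuous if its derivative is integrable \cite[Chapters VII and IX]{Sak}. The lower bound on $G$ gives $\xi'\in L^1$, so $\xi$ is absolutely continuous.

Let $J$ be a component of $\{\xi\ne0\}$. On compact subintervals of $J$, $|u|$ is bounded away from zero, so $\sum_j|d_j'|$ is integrable there. Thus $G$ and $u$ are locally absolutely continuous on $J$, with $G'=\sum_jd_j'$ and $u'=h$.

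Let $s_0\notin J$ be an endpoint of $J$, so that $\xi(s_0)=0$. As $h\in L^1$, the function $u|_J$ has a finite limit at $s_0$. If this limit were nonzero, $\sum_j|d_j'|$ would be integrable on $J$ up to $s_0$. Then $G$ would be bounded there and $u$ would tend to zero, a contradiction. So the limit is $0=u(s_0)$, and
\[
\int_Jh\dd s=u(\sup J)-u(\inf J).
\]
Finally, $h=0$ almost everywhere on $\{\xi=0\}$. Summing over the components proves the lemma.
\end{proof}

\section{Regions with Corners and Their Boundary Measures}

\subsection{The boundary measure}

\begin{definition}\label{region}
A region with corners is a set $D\subset S$, closed in $\ell^2$, each point of which lies in a chart with
\[
\varphi^{-1}(D)=\{\rho_1\leqslant0,\ldots,\rho_r\leqslant0\}.
\]
Here $r\geqslant0$, $\rho_l\in C^1(U)$, and $D\rho_l$ vanishes nowhere. We call $\rho_l$ active at a point if it vanishes there. The boundary $\partial^*D$ consists of the points of $D$ at which some $\rho_l$ is active and all active functions have positively proportional differentials.
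\end{definition}

The set $\partial^*D$ is Borel. It does not depend on the $\rho_l$, since it is the set of points at which the tangent cone of $D$ is a half-space of the tangent space of $S$. For $r\leqslant1$ it is the usual boundary $\partial D$. In particular, the regions of \cite{WYZ} are included. We write $D^\circ$ for the interior of $D$ in $S$.

Let $\rho$ be one of the $\rho_l$, and let $\Sigma\triangleq\varphi(\{\rho=0\})$. Near a point where $\partial_k\rho\ne0$, the implicit function theorem writes $\{\rho=0\}$ as $\{z_k=\theta(z')\}$ with $z'\in P_{I\setminus\{k\}}\ell^2$. This gives a chart of $\Sigma$, to which we assign the sign
\begin{equation}\label{sign}
\varepsilon'\triangleq-\varepsilon(-1)^{\#\{j\in I:\,j<k\}}\sgn\partial_k\rho.
\end{equation}
On the finite-dimensional manifolds $S\cap\{Q_nx=y\}$, for large $n$, this is the rule that the inward direction comes first. The signs are therefore compatible. They agree with the convention of \cite{WYZ}.

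\begin{proposition}\label{sigma}
Each $\Sigma$ is an oriented $C^1$ surface in the sense of Definition \ref{surface}. The restrictions of $\mu_\Sigma$ and $n_L^\Sigma$ to $\partial^*D$ fit together into a $\sigma$-finite measure $\mu_{\partial D}$ and a Borel function $N_\partial=n_L^{\partial D}$.
\end{proposition}

\begin{proof}
The graph map of $\Sigma$ is $z'\mapsto\theta(z')e_k+f(z'+\theta(z')e_k)$. Its derivative is Hilbert--Schmidt because $Df$ is, so $n_{I\setminus\{k\}}<\infty$ by \eqref{HS}. Its weight is $p_k(\theta)w$. Thus \eqref{finite} holds for $\Sigma$. In each chart, $\mu_\Sigma$ has an everywhere finite density with respect to a probability measure, so it is $\sigma$-finite.

Suppose that two such hypersurfaces meet at a point of $\partial^*D$. They have the same tangent space and the same inward side there, and nearby both are graphs over one coordinate subspace. At all their common points in $\partial^*D$, the two graph maps have equal values and equal derivatives. Hence the densities and the normal fields agree at those points. Since countably many such hypersurfaces cover $\partial^*D$, the proposition follows.
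\end{proof}

\subsection{Reduction to slices}\label{slices}

Fix a point of $D$ and a chart as in Definition \ref{region}. Shrink $U$ so that each $\rho_l$ has a partial derivative $\partial_{k_l}\rho_l$ without zeros. Take $n$ so large that all $k_l\leqslant n$ and
\[
T\triangleq I\setminus[1,n]=L\setminus[1,n],\qquad A\triangleq I\setminus T,\qquad m\triangleq\#A\geqslant2.
\]
Write $z=(t,y)\in\R^A\times P_T\ell^2$. Let $U_y$, $D_y$ and $D_y^\circ$ be the $y$-sections of $U$, $\varphi^{-1}(D)$ and $\varphi^{-1}(D^\circ)$, and let $\nabla$ be the gradient in $t$. Let $b$ be the Jacobian field of $t\mapsto(\varphi_j(t,y))_{j\in L\setminus T}$, and put
\[
W\triangleq\prod_{j\notin T}p_j(\varphi_j)=w\prod_{k\in A}p_k(t_k).
\]
The topological boundary of $D_y$ in $U_y$ lies in finitely many $C^1$ hypersurfaces. So $D_y$ has locally finite perimeter.

\begin{lemma}\label{slicing}
For $\mu_T$-almost every $y$, the reduced boundary $\partial^*D_y$ agrees, up to an $\Hm$-null set, with the $y$-section of $\varphi^{-1}(\partial^*D)$. At $\Hm$-almost every other point of $D_y\setminus D_y^\circ$, the set $D_y$ has density zero. Moreover, in the chart,
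\begin{align}
N_i\dd\mu_S&=\varepsilon W\,(b\cdot\nabla\varphi_i)\dd t\dd\mu_T(y),\qquad i\in\N,\label{s1}\\
N_\partial\dd\mu_{\partial D}&=-\varepsilon W\,(b\cdot\nu)\dd\Hm|_{\partial^*D_y}\dd\mu_T(y).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the set where two active functions $\rho_l,\rho_{l'}$ have linearly independent differentials. Locally, parametrize $\{\rho_l=0\}$ by $z'\in P_{I\setminus\{k_l\}}\ell^2$. At a point of $Z$, the restriction $\tilde\rho$ of $\rho_{l'}$ vanishes and has a nonzero partial derivative. Each set $\{\tilde\rho=0,\ \partial_j\tilde\rho\ne0\}$ meets every line parallel to $e_j$ in a countable set, so it is $\mu_{I\setminus\{k_l\}}$-null. By Fubini's theorem, almost every section of $Z$ is $\Hm$-null.

Off $Z$, the active differentials are parallel, and their $t$-gradients are nonzero. If they all point the same way, then $D_y$ has a tangent half-space with normal $\nabla\rho_l/|\nabla\rho_l|$. Otherwise $D_y$ has density zero. This proves the first two assertions.

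For $i\notin L$, move the row $i$ to the top of the determinant $\Delta_{L\cup\{i\}}$. The rows indexed by $T$ are rows of the identity matrix, so $n_IN_i=\varepsilon\,b\cdot\nabla\varphi_i$. For $i\in L$ both sides vanish. Since $w\dd\mu_I=W\dd t\dd\mu_T$, we obtain \eqref{s1}.

Now consider a piece $\{t_k=\theta(t',y)\}$ of a hypersurface $\{\rho=0\}$, where $k\in A$. In the determinant $b\cdot\nabla(t_k-\theta)$, add $\partial_j\theta$ times column $k$ to column $j$, for each $j\ne k$. The first row becomes $e_k$, and hence
\[
b\cdot\nabla(t_k-\theta)=(-1)^{\#\{j\in I:\,j<k\}}\Delta_L^\Sigma,
\]
where $\Delta_L^\Sigma$ is computed in the chart of $\Sigma$. Also,
\[
\nu\dd\Hm=\sgn(\partial_k\rho)\,\nabla(t_k-\theta)\dd t',\qquad n_L^\Sigma\dd\mu_\Sigma=\varepsilon'\Delta_L^\Sigma\,W\dd t'\dd\mu_T.
\]
Together with \eqref{sign}, these identities give \eqref{s2}.
\end{proof}

\section{Local Versions of the Gauss--Green-Type Theorem}

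From now on, $D$ is a region with corners in an oriented $C^1$ surface $S$.

\subsection{Two classes of functions}

\begin{definition}\label{diff}
We say that $w$ is $\F$-bounded below if, in each chart, it has a positive infimum on every compact subset of $U$ that lies in a slice.

Let $g$ be a Borel function on an open set containing $D$, with all partial derivatives $D_ig$. We say that $g$ is differentiable along $S$ if the following holds in each chart. For every $z\in\varphi^{-1}(D)$ and every finite $A\subset I$, the restriction of $g\circ\varphi$ to $z+P_A\ell^2$ is differentiable at $z$, and
\[
\partial_k(g\circ\varphi)(z)=\sum_iD_ig(\varphi(z))\,\partial_k\varphi_i(z),\qquad k\in A.
\]
\end{definition}

\begin{proposition}\label{examples}
Let $g$ be a Borel function on an open set containing $D$.
\begin{itemize}
\item[$(1)$] If $g$ is Fr\'echet differentiable, then it is differentiable along $S$.
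\item[$(2)$] If $\N\setminus I_0$ is finite, then $w$ is $\F$-bounded below, and $g$ is differentiable along $S$ whenever $g\in C^1_\F$.
\item[$(3)$] Let $X=H^1$ or $X=H^2$. Suppose that, for each chart, each $z$ and each finite $A\subset I$, the map $P_A\ell^2\ni t\mapsto f(z+t)-f(z)$ takes values in $X$ near $0$ and is differentiable into $X$ at $0$. If $g$ is Fr\'echet differentiable along $X$, then it is differentiable along $S$. If $X=H^2$, then $w$ is $\F$-bounded below.
\end{itemize}
\end{proposition}

\begin{proof}
The assertions on $g$ follow from the chain rule. In (1) and (3), we use that $(e_i)$ is an orthogonal basis of $\ell^2$ and of $X$. In (2), $\varphi$ maps each slice into a slice.

In (2), $w$ is continuous and positive. In (3) with $X=H^2$, observe that
\begin{equation}\label{logw}
\sum_{j\notin I}\log\frac{p_j(x_j+v_j)}{p_j(x_j)}=-\sum_{j\notin I}\frac{x_jv_j}{a_j^2}-\sum_{j\notin I}\frac{v_j^2}{2a_j^2}
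\end{equation}
is a smooth function of $v\in H^2$ for each $x\in\ell^2$. So $w$ is continuous and positive on slices.
\end{proof}

\begin{definition}\label{sobdef}
A Borel function $g$ on $D$ belongs to $W^{1,1}_\F(D)$ if each point of $D$ lies in a chart as in Subsection \ref{slices} with the following property. For all large $n$ and almost every $y$, the function $u\triangleq(g\circ\varphi)W$ belongs to $W^{1,1}(B\cap D_y^\circ)$ for every open ball $B$ with $\overline B\subset U_y$. For such $g$, define $\Div_Lg$ on $D$ and $\tr g$ on $\partial^*D$ by
\begin{equation}\label{divtr}
\Div_Lg\dd\mu_S=\varepsilon\,(b\cdot\nabla u)\dd t\dd\mu_T,\qquad(\tr g)\circ\varphi=W^{-1}\tr u.
\end{equation}
\end{definition}

We check that this makes sense. Near a point of $\varphi^{-1}(\partial^*D)$, the set $D_y$ lies on one side of the graph of a minimum or maximum of finitely many $C^1$ functions. So $u$ has a classical trace there. It equals, almost everywhere, the limit of the one-sided averages of $u$ along a transversal coordinate line. In particular, $\tr g$ has a Borel version that does not depend on $n$.

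Next, $\varepsilon(b\cdot\nabla u)\dd t$ is the form $\mathrm du\wedge\bigwedge_{j\in L\setminus T}\mathrm dx_j$ on the oriented $C^1$ manifold $S\cap\{P_Tx=y\}$. On this manifold $u=g\prod_{j\notin T}p_j(x_j)$. Increasing $n$ moves factors $p_j(x_j)$ with $j\in L$ from $\mu_T$ to $u$, and their differentials drop out of the wedge product. Hence $\Div_Lg$ does not depend on $n$. Any two charts can be compared with a common $n$, and $W^{1,1}$ functions and their traces are invariant under $C^1$ diffeomorphisms. So both objects are well defined almost everywhere.

\subsection{The local formula}

Let $\mathcal T$ be the algebra of bounded $C^\infty$ functions $\zeta$ on $\ell^2$ such that
\[
|D_i\zeta(x)|\leqslant C_\zeta|x_i|\qquad\text{for all $i$ and $x$}.
\]
Every neighborhood of a point $x^0$ contains the support of some $\zeta\in\mathcal T$ that equals $1$ near $x^0$. Indeed, take $n$ large and $\zeta=\chi_0(\|Q_nx\|^2)\prod_{i\leqslant n}\chi_i(x_i)$, with suitable bump functions $\chi_i$, each constant near $0$.

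The two sides of \eqref{GG} converge absolutely when
\begin{equation}\label{abs}
\sum_i\Big(|D_ig|+\frac{|x_ig|}{a_i^2}\Big)|N_i|\in L^1(D,\mu_S),\qquad gN_\partial\in L^1(\partial^*D,\mu_{\partial D}).
\end{equation}
We also put
\[
M_g(R)\triangleq\int_{D\cap\{\|x\|\leqslant R\}}|g|\sum_i|x_iN_i|\dd\mu_S.
\]
Since the $a_i$ are bounded, \eqref{abs} implies that $M_g$ is bounded.

\begin{proposition}[Local formula]\label{local}
Assume one of the following.
\begin{itemize}
\item[{\rm(I)}] The weight is $\F$-bounded below, $g$ is differentiable along $S$, and \eqref{abs} holds. Put $h\triangleq\sum_i\delta_ig\,N_i$ and $g^*\triangleq g$.
\item[{\rm(II)}] We have $g\in W^{1,1}_\F(D)$ and $M_g(R)<\infty$ for all $R$. The functions $h\triangleq\Div_Lg$ and $g^*\triangleq\tr g$ satisfy $h\in L^1(D,\mu_S)$ and $g^*N_\partial\in L^1(\partial^*D,\mu_{\partial D})$.
\end{itemize}
Then each $x^0\in D$ is the center of an open ball $O$ such that, for all $\zeta\in\mathcal T$ supported in $O$,
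\begin{equation}\label{loc}
-\int_D\Big(\zeta h+g\sum_iN_iD_i\zeta\Big)\dd\mu_S=\int_{\partial^*D}\zeta g^*N_\partial\dd\mu_{\partial D}.
\end{equation}
\end{proposition}

\begin{proof}
Use the notation of Subsection \ref{slices}. Choose $O$ so small that the concentric closed ball of twice its radius meets $S$ only inside the chart and projects into $U$. For each $y$ that contributes to \eqref{loc}, the function $\zeta\circ\varphi(\cdot,y)$ then has compact support in an open ball $B$ with $\overline B\subset U_y$. All terms of \eqref{loc} are absolutely integrable. By Lemma \ref{slicing} and Fubini's theorem, it suffices to prove the corresponding identity on almost every slice. We suppress compositions with $\varphi$.

\emph{Case} (I). The function $\tilde g\triangleq\zeta g$ is differentiable along $S$, and it satisfies \eqref{abs} because $|D_i\zeta|\leqslant C_\zeta|x_i|$. Put $E\triangleq D_y\cap\overline B$ and
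\[
\tilde h\triangleq W\sum_i\delta_i\tilde g\,(b\cdot\nabla\varphi_i),\qquad\Theta\triangleq W\sum_i\Big(|D_i\tilde g|+\frac{|x_i\tilde g|}{a_i^2}\Big)|b\cdot\nabla\varphi_i|.
\]
For almost every $y$, the function $\Theta$ is integrable on $E$, and $\tilde gW\,b\cdot\nu$ is integrable on $\partial^*E$. Fix such a $y$ and apply Lemma \ref{curves}. By \eqref{c1}, for almost every $v$ we have $\int_\gamma\Theta/|b|\dd s<\infty$ for all $\gamma\in\mathcal C_v$. On such a curve, put
\[
\xi\triangleq\tilde g\circ\gamma,\qquad d_j\triangleq\log p_j(\varphi_j\circ\gamma)\quad(j\notin T).
\]
Then $\xi$ has finite Dini derivatives. The series $\sum_jd_j=\log W\circ\gamma$ converges absolutely by \eqref{finite}, and it is bounded below since $E$ is compact. Almost everywhere on the curve,
\[
\xi'=\sum_iD_i\tilde g\,\frac{b\cdot\nabla\varphi_i}{|b|},\qquad d_j'=-\frac{\varphi_j}{a_j^2}\,\frac{b\cdot\nabla\varphi_j}{|b|}.
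\]
Also $\nabla\varphi_i=0$ for $i\in T$. So Lemma \ref{oneD} applies, and the increment of $\tilde gW$ along $\gamma$ equals $\int_\gamma\tilde h/|b|\dd s$. Since $\tilde h=0$ where $b=0$, \eqref{c1} and \eqref{c2} give
\[
\int_{D_y\cap B}\tilde h\dd t=\int_{\partial^*D_y\cap B}\tilde gW\,b\cdot\nu\dd\Hm.
\]
Multiply by $-\varepsilon$ and integrate in $y$. By \eqref{s1} and \eqref{s2}, this yields \eqref{loc}.

\emph{Case} (II). Let $u\triangleq gW$, and let $u_K$ be its truncation to $[-K,K]$. Let $\omega$ equal $\zeta u_K$ on $B\cap D_y^\circ$ and zero elsewhere. This function is bounded, has compact support in $B$, and is of class $W^{1,1}$ off a relatively closed set of finite $\Hm$-measure. By \cite[Proposition 4.4]{AFP}, it is a special function of bounded variation whose jumps lie in that set.

Being bounded, $\omega$ has approximate limit zero wherever $D_y$ has density zero. Thus, by Lemma \ref{slicing},
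\[
D\omega=\nabla\omega\dd t-\zeta\,(\tr u)_K\,\nu\,\Hm|_{\partial^*D_y}.
\]
Since $b$ is a locally uniform limit of smooth divergence-free fields, $\int b\cdot\mathrm dD\omega=0$. For almost every $y$, the function $(\tr u)\,b\cdot\nu$ is integrable on $\partial^*D_y\cap B$. Letting $K\to\infty$, we obtain by dominated convergence
\[
\int_{D_y^\circ\cap B}(\zeta\,b\cdot\nabla u+u\,b\cdot\nabla\zeta)\dd t=\int_{\partial^*D_y\cap B}\zeta\,(\tr u)\,b\cdot\nu\dd\Hm.
\]
Now \eqref{loc} follows from \eqref{s1}, \eqref{s2} and \eqref{divtr}.
\end{proof}

\section{Global Versions of the Gauss--Green-Type Theorem}

The cutoff functions in the next lemma are chosen in terms of the integrand. This is what removes the additional integrability conditions of \cite{WYZ}.

\begin{lemma}\label{global}
Let $D\subset\ell^2$ be closed. Let $\mu$ be a Borel measure, $\lambda$ a finite signed Borel measure, and $V_i$ Borel functions on $D$. Suppose that
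\[
M(R)\triangleq\int_{D\cap\{\|x\|\leqslant R\}}\sum_i|x_iV_i|\dd\mu\qquad\text{satisfies}\qquad\liminf_{R\to\infty}\frac{M(R)}{R^2}=0.
\]
Suppose also that each $x\in D$ has a bounded open neighborhood $O_x$ such that
\begin{equation}\label{weak}
\int_D\zeta\dd\lambda=\int_D\sum_iV_iD_i\zeta\dd\mu
\end{equation}
for all $\zeta\in\mathcal T$ supported in $O_x$. Then $\lambda(D)=0$.
\end{lemma}

\begin{proof}
Since $M$ is nondecreasing, it is finite everywhere. Fix $R\geqslant2$. By dominated convergence, there are $n_1<n_2<\cdots$ with
\[
\int_{D\cap\{\|x\|\leqslant R\}}\sum_{i>n_k}|x_iV_i|\dd\mu\leqslant2^{-k},\qquad|\lambda|\big(\{\|Q_{n_k}x\|^2>2^{-k}\}\big)\leqslant\frac{2^{-k}}R.
\]
Put
\[
q_j(x)\triangleq\|x\|^2+\sum_{k\leqslant j}\|Q_{n_k}x\|^2,\qquad K_j\triangleq D\cap\{q_j\leqslant R^2\},\qquad K\triangleq\bigcap_jK_j.
\]
The sets $K_j$ are closed, bounded and decreasing, and $\|Q_{n_k}x\|^2\leqslant R^2/k$ on $K_j$ for $k\leqslant j$. Hence every sequence $x^j\in K_j$ has a subsequence converging to a point of $K$. It follows that $K$ is compact, and that every open set containing $K$ contains some $K_j$.

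Choose finitely many $\zeta_l\in\mathcal T$, each supported in some $O_x$, such that the interiors of the sets $\{\zeta_l=1\}$ cover $K$. They then cover some $K_j$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$, and let $\eta\triangleq\chi(q_j/R^2)\in\mathcal T$. Near every point of $D$,
\[
\eta=\eta\Big(1-\prod_l(1-\zeta_l)\Big)=\sum_l\eta\,\zeta_l\prod_{l'<l}(1-\zeta_{l'}).
\]
So \eqref{weak} holds for $\eta$. The function $\eta$ vanishes for $\|x\|>R$, and
\[
|D_i\eta|\leqslant2\|\chi'\|_\infty R^{-2}\big(1+\#\{k:n_k<i\}\big)|x_i|.
\]
Therefore $|\int\eta\dd\lambda|\leqslant2\|\chi'\|_\infty R^{-2}(M(R)+1)$.

If $\|x\|\leqslant R/2$ and $\|Q_{n_k}x\|^2\leqslant2^{-k}$ for all $k$, then $q_j(x)\leqslant R^2/2$ and $\eta(x)=1$. Consequently,
\[
|\lambda(D)|\leqslant2\|\chi'\|_\infty\frac{M(R)+1}{R^2}+\frac1R+|\lambda|(\{\|x\|>R/2\}).
\]
The right-hand side tends to zero along a sequence $R\to\infty$.
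\end{proof}

\begin{theorem}[Gauss--Green formula under absolute convergence]\label{main}
Let $D$ be a region with corners in an oriented $C^1$ surface $S\subset\ell^2$ of any codimension, with weight $\F$-bounded below. Let $g$ be differentiable along $S$ and satisfy \eqref{abs}. Then
\begin{equation}\label{GG2}
-\sum_{i=1}^\infty\int_D\delta_ig\;n^S_{(i,L)}\dd\mu_S=\int_{\partial^*D}g\,n_L^{\partial D}\dd\mu_{\partial D}.
\end{equation}
In particular, on every oriented $C^1$ surface of finite codimension, \eqref{GG2} holds for every Borel function $g\in C^1_\F$ satisfying \eqref{abs}.
\end{theorem}

\begin{theorem}[Gauss--Green formula for Sobolev functions]\label{sobolev}
Let $D$ be a region with corners in any oriented $C^1$ surface $S\subset\ell^2$, and let $g\in W^{1,1}_\F(D)$. Suppose that $\Div_Lg\in L^1(D,\mu_S)$, that $(\tr g)\,n_L^{\partial D}\in L^1(\partial^*D,\mu_{\partial D})$, and that
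\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-2}M_g(R)=0.
\end{equation}
Then
\[
-\int_D\Div_Lg\dd\mu_S=\int_{\partial^*D}(\tr g)\,n_L^{\partial D}\dd\mu_{\partial D}.
\]
Condition \eqref{growth} holds whenever $g\in L^1(D,\mu_S)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sobolev}]
In the notation of Proposition \ref{local}, take
\[
\mu=\mu_S,\qquad V_i=gN_i,\qquad\lambda=-h\,\mu_S|_D-g^*N_\partial\,\mu_{\partial D}.
\]
Then \eqref{loc} is \eqref{weak}. The growth condition of Lemma \ref{global} is assumed in Theorem \ref{sobolev}. In Theorem \ref{main} it holds because $M_g$ is bounded. Thus $\lambda(D)=0$, which is the required formula in each case.

The assertion on finite codimension follows from Proposition \ref{examples}(2). Finally, $\sum_iN_i^2\leqslant1$ gives $M_g(R)\leqslant R\|g\|_{L^1}$.
\end{proof}

By Proposition \ref{examples}(3), Theorem \ref{main} corrects \cite[Theorem 6.1]{WYZ} if the $H^2$-differentiability of the graph maps is required on slices instead of lines. One may also keep the original hypothesis on lines, as follows.

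\begin{corollary}\label{repair}
Suppose that each graph map $f$ is differentiable into $H^2$ along every coordinate line. Let $g$ be a Borel function on an open set containing $D$ that is Fr\'echet differentiable along $H^2$ and satisfies \eqref{abs}. Then \eqref{GG2} holds under either of the following conditions.
\begin{itemize}
\item[$(1)$] In each chart, $w\cdot(g\circ\varphi)$ is $C^1$ on slices.
\item[$(2)$] The function $g$ is locally $\mu_S$-integrable on $D$, and so is the series in \eqref{abs} for every choice of $L$.
\end{itemize}
\end{corollary}

\begin{proof}
By the chain rule and \eqref{logw}, the function $u=gW$ is differentiable along each coordinate line at each point of $D_y$, with
\[
\partial_ku=W\sum_i\delta_ig\,\partial_k\varphi_i,\qquad k\in A.
\]
Under (1), it is clear that $g\in W^{1,1}_\F(D)$. Under (2), use the identity $|\partial_k\varphi_i|=n_I|n^S_{(i,I\setminus\{k\})}|$ and Fubini's theorem. They show that $u$ and $\nabla u$ are integrable on compact subsets of $D_y$ for almost every $y$. An everywhere differentiable function of one variable with integrable derivative is absolutely continuous. So again $g\in W^{1,1}_\F(D)$.

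In both cases $\tr g=g$, and $\Div_Lg=\sum_i\delta_ig\,N_i$ by \eqref{s1}. Since $M_g$ is bounded, Theorem \ref{sobolev} applies.
\end{proof}

\begin{remark}\rm
In \eqref{growth}, ``$=0$'' cannot be replaced by ``$<\infty$''. Take $S=\ell^2$, $D=\{x_1\geqslant0\}$, $L=\N\setminus\{1\}$ and $g=1/p_1(x_1)$. Then $\Div_Lg=0$ and $M_g(R)\leqslant R^2/2$, while the boundary integral equals $1$. The same example shows that the two parts of $\delta_ig$ cannot be merged in \eqref{abs}.
\end{remark}

\begin{example}\label{borel}\rm
It is asked in \cite[Section 6]{WYZ} whether a function in $C^1_\F$ that is Fr\'echet differentiable along $H^2$ must be Borel measurable. It need not be. Put $g=0$ on $H^1$. For each pair of opposite nonzero cosets of $H^1$, put $g=1$ on one and $g=-1$ on the other. Then $g$ is constant along $H^1$, so it has both properties. If $g$ were measurable, the Gaussian zero--one law \cite[Theorem 2.5.2]{Bog} would make it constant $\mu_\N$-almost everywhere. Being odd, it would vanish almost everywhere, which contradicts $\mu_\N(H^1)=0$.
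\end{example}

\section{A Counterexample in Infinite Codimension}

For $t\in\R^3$, put
\[
\pi(t)\triangleq(t_1+t_2+t_3,\ t_1t_2+t_1t_3+t_2t_3),\qquad\tau(t)\triangleq t_1t_2t_3.
\]
Near a point with distinct coordinates, $(v,\tau)=(\pi(t),\tau(t))$ is a smooth coordinate system. Fix a small neighborhood $\Omega$ of such a point, relatively compact in the domain of these coordinates, that corresponds to a product $Y\times Z$ of an open disc and an open interval. We identify $\Omega$ with $Y\times Z$.

\begin{lemma}\label{nikodym}
There are a compact set $C\subset Y$ of positive area and a continuous function $\kappa:C\to Z$ with the following property. Let $E\subset\Omega$ be the graph of $\kappa$, and let $X\triangleq\bigcup_{k=1}^3(E+\R e_k)$. Then $X\cap\pi^{-1}(C)=E$.
\end{lemma}

\begin{proof}
By \cite{Fal}, there is a null set $\mathcal N_0\subset\R^2$ such that every $v\in\R^2$ lies on a line $\ell$ with $\ell\setminus\{v\}\subset\mathcal N_0$. We may take $\mathcal N_0$ to be a $G_\delta$ set. Let $\mathcal N$ be a null $G_\delta$ set containing all images of $\mathcal N_0$ under invertible rational affine maps, and put
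\[
\mathcal G\triangleq\{(v,\sigma)\in\R^2\times\R:\ v+s(1,\sigma)\in\mathcal N\text{ for all }s\ne0\}.
\]
This is a $G_\delta$ set, because for an open set in place of $\mathcal N$ and the range $1/j\leqslant|s|\leqslant j$, the condition is open.

We first show that almost every section $\mathcal G_v$ is dense in $\R$; compare \cite{Dav}. The points that admit a line as above for $\mathcal N_0$, with slope in $[-1,1]$, form an analytic set. After interchanging the coordinates if necessary, this set has positive area. A rational linear map carries these slopes into any prescribed open interval. The rational translates of a set of positive area cover almost all of the plane. This proves the claim.

Since $\pi$ is affine in each variable,
\[
\pi(t+se_k)=v+s(1,\sigma_k),\qquad\sigma_k(v,\tau)\triangleq v_1-t_k(v,\tau).
\]
The $t_k$ are the roots of $\lambda^3-v_1\lambda^2+v_2\lambda-\tau$, so $\partial t_k/\partial\tau=\prod_{l\ne k}(t_k-t_l)^{-1}\ne0$. Thus each $\sigma_k(v,\cdot)$ is a homeomorphism of $Z$ onto an open interval. By Baire's theorem, for almost every $v\in Y$ there is $\tau\in Z$ with $\sigma_k(v,\tau)\in\mathcal G_v$ for $k=1,2,3$.

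The set of such pairs $(v,\tau)$ is Borel. The Jankov--von Neumann theorem \cite[18.1]{Kec} gives a Lebesgue measurable selection $\tau=\kappa(v)$. By Lusin's theorem, $\kappa$ is continuous on a compact set $C\subset Y\setminus\mathcal N$ of positive area. For $t\in E$ and $s\ne0$, the point $\pi(t+se_k)$ lies in $\mathcal N$, and hence not in $C$.
\end{proof}

\begin{lemma}\label{bumps}
Let $r_q>0$ satisfy $r_{q+1}\leqslant r_q/2$, with $r_1$ sufficiently small. There are functions $\alpha_q\in C_c^\infty(\Omega)$, $q\in\N$, with the following properties, where $\alpha\triangleq\sum_q\alpha_q$.
\begin{itemize}
\item[$(1)$] We have $0\leqslant\alpha_q\leqslant q$. The support of $\alpha_q$ has volume at most $C_1r_q$, where $C_1$ depends only on $\Omega$.
\item[$(2)$] Every $\alpha_q$ vanishes on $X$, and the supports form a locally finite family in $\R^3\setminus E$.
\item[$(3)$] For $v\in C$, we have $\alpha(v,\tau)=0$ if $\tau\leqslant\kappa(v)$, and $\alpha(v,\tau)\to\infty$ as $\tau\downarrow\kappa(v)$.
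\item[$(4)$] For every $v\in Y$, we have $\int_Ze^{-\alpha}\sum_q|\partial_\tau\alpha_q|\dd\tau\leqslant5$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\kappa$ continuously to $\R^2$, with values in a compact subinterval of $Z$, and put $s\triangleq\tau-\kappa(v)$. Choose smooth functions $\beta_q:Y\times Z\to[0,1]$ such that
\begin{itemize}
\item $\beta_q=0$ unless $r_{q+1}\leqslant s\leqslant4r_q$, and $\beta_q=1$ for $2r_{q+1}\leqslant s\leqslant3r_q$;
\item $\partial_\tau\beta_q\geqslant0$ for $s\leqslant3r_q$, and $\partial_\tau\beta_q\leqslant0$ for $s\geqslant3r_q$.
\end{itemize}
To obtain them, compose a bump function of one variable with $\tau-\kappa_q(v)$, where $\kappa_q$ is smooth and $|\kappa_q-\kappa|<r_{q+1}/4$.

The set $X$ is closed. By Lemma \ref{nikodym}, it misses the compact set $\{v\in C,\ r_{q+1}\leqslant s\leqslant4r_q\}$. So we can choose successively $\theta_q\in C_c^\infty(Y;[0,1])$, equal to $1$ near $C$ and supported within distance $1/q$ of $C$, such that $\theta_q\beta_q=0$ on $X\cap\Omega$ and, for $q\geqslant2$, $\theta_{q-1}=1$ on $\supp\theta_q$. Put $\alpha_q\triangleq q\,\theta_q\beta_q$.

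Properties (1) and (2) are immediate. The intervals $[2r_{q+1},3r_q]$ cover $(0,3r_1]$, and this gives (3).

For (4), let $q\geqslant2$. Wherever $\partial_\tau\alpha_q<0$, we have $v\in\supp\theta_q$ and $3r_q\leqslant s\leqslant4r_q$, so that $\alpha_{q-1}=q-1$. Since $\alpha_q(v,\cdot)$ decreases only once,
\[
\int_Ze^{-\alpha}(\partial_\tau\alpha_q)^-\dd\tau\leqslant e^{1-q}\int_Ze^{-\alpha_q}(\partial_\tau\alpha_q)^-\dd\tau\leqslant e^{1-q}.
\]
This bound also holds for $q=1$, and $\sum_qe^{1-q}<2$. On a compact subinterval of $\{v\}\times Z$ that misses $E$, we have
\[
\sum_q|\partial_\tau\alpha_q|=\partial_\tau\alpha+2\sum_q(\partial_\tau\alpha_q)^-,\qquad\int e^{-\alpha}\partial_\tau\alpha\dd\tau\leqslant1.
\]
Exhaust $Z$ by such intervals if $v\notin C$. If $v\in C$, exhaust $\{\tau>\kappa(v)\}$, below which all $\alpha_q$ vanish. Monotone convergence gives (4).
\end{proof}

\begin{theorem}\label{counter}
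Let $\Phi:(0,\infty)\to[0,\infty)$ be nondecreasing. There are a closed $C^\infty$ surface $S$ of infinite codimension with a single chart, a region $D$ with flat boundary, a set $L$, and a bounded smooth cylindrical function $g$ such that
\begin{itemize}
\item[$(1)$] all hypotheses of \cite[Theorem 6.1]{WYZ} hold, and so do all hypotheses of Theorem \ref{main} except the lower bound on $w$;
\item[$(2)$] the weight $w$ is bounded and is $C^\infty$ on each coordinate line, and $\Phi(1/w)\in L^1(\mu_{I_0})$;
\item[$(3)$] formula \eqref{GG2} fails.
\end{itemize}
The dimension of $S$ may be taken to be three or infinite.
\end{theorem}

\begin{proof}
\emph{Step 1: the surface.} Let $T\subset\{6,7,\ldots\}$ be any set, possibly empty, for which $J\triangleq\{6,7,\ldots\}\setminus T$ is infinite. Put
\[
I_0\triangleq\{1,2,3\}\cup T,\qquad L\triangleq\{4,5\}\cup T.
\]
The graph map $f$ will depend only on $t=(x_1,x_2,x_3)$. Let $(f_4,f_5)$ be a smooth compactly supported map equal to $\pi$ on $\Omega$.

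For $j\in J$, put $\lambda_j\triangleq\log p_j(0)$ and $x_j^0\triangleq a_j\sqrt{2\max(\lambda_j,0)}$. Then $\lambda_j\to\infty$ and $(x_j^0)\in\ell^2$. Moreover $p_j(x_j^0)=1$ whenever $\lambda_j\geqslant0$, so that $c\triangleq\prod_{j\in J}p_j(x_j^0)\in(0,\infty)$.

Take $\alpha_q$ from Lemma \ref{bumps}; the numbers $r_q$ are specified in Step 2. Choose $j_1<j_2<\cdots$ in $J$, with $\lambda_{j_q}\geqslant1$, so large that
\[
f_{j_q}\triangleq a_{j_q}\sqrt{2(\lambda_{j_q}+\alpha_q)}\qquad\text{satisfies}\qquad\|f_{j_q}-x_{j_q}^0\|_{C^q(\R^3)}\leqslant2^{-q}.
\]
This is possible because $a_j\to0$. For the other $j\in J$, put $f_j\triangleq x_j^0$. Then $f$ is a $C^\infty$ map into $\ell^2$, and it is constant for $t$ outside a compact set. Let $S$ be its graph over $P_{I_0}\ell^2$. Since $p_{j_q}(f_{j_q})=e^{-\alpha_q}$, condition \eqref{finite} holds and
\[
w=c\,p_4(f_4)\,p_5(f_5)\,e^{-\alpha}.
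\]
Both $w$ and $n_{I_0}$ are bounded, the latter by \eqref{HS}. Let $D\triangleq S\cap\{x_1\leqslant R\}$, with $R$ so large that $f$ is constant near $\{x_1\geqslant R\}$. This is a region with boundary in the sense of \cite{WYZ}, and $\mu_{\partial D}$ is finite.

\emph{Step 2: regularity.} A coordinate line in $\R^3$ either lies in $X$ or misses $E$. By Lemma \ref{bumps}(2), along such a line only finitely many components of $f$ vary near any given point. Hence $f$ is smooth into $H^2$, up to an additive constant, on each bounded coordinate segment, and $w$ is smooth there. Thus $S$ is a smooth surface in the sense of \cite{WYZ}.

We have $1/w\leqslant C_0e^\alpha$, with $C_0$ independent of the $r_q$. Where $\alpha_q$ is the last nonzero term, $\alpha\leqslant q^2$. So, by Lemma \ref{bumps}(1), $\Phi(1/w)$ is integrable once the $r_q$ are chosen with $\sum_qr_q\Phi(C_0e^{q^2})<\infty$. This proves (2).

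\emph{Step 3: integrability.} Take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $E$, and put
\[
g(x)\triangleq\frac{\chi(x_1,x_2,x_3)}{p_1(x_1)p_2(x_2)p_3(x_3)}.
\]
This function vanishes on $\partial D$. On $\Omega$, the Jacobian field $b$ of $\pi$ is parallel to $\partial_\tau$. So \eqref{s1} becomes
\[
N_i\dd\mu_S=\pm W\,\partial_\tau\varphi_i\dd v\dd\tau\dd\mu_T,
\]
with a constant sign. In particular, $N_i=0$ on the support of $g$ unless $i\leqslant3$ or $i=j_q$ for some $q$. The terms with $i\leqslant3$ in \eqref{abs} are clearly integrable. For $i=j_q$, we have
\[
D_ig=0,\qquad\varphi_i\,\partial_\tau\varphi_i/a_i^2=\partial_\tau\alpha_q,\qquad W\leqslant\mathrm{const}\cdot e^{-\alpha}.
\]
Hence \eqref{abs} follows from Lemma \ref{bumps}(4).

Besides \eqref{abs}, the theorem in \cite{WYZ} requires that $g$ be integrable on $\partial D$, and that
\[
g,\qquad|D_ig|+\frac{|x_ig|}{a_i^2}\quad(i\in\N),\qquad g\Big(\sum_i\frac{N_i^2}{a_i^2}\Big)^{1/2}
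\]
be integrable on $D$. All but the last condition are clear, since $n_{I_0}w$ is bounded. For the last, note that $x_i\geqslant a_i$ on $S$ when $i=j_q$. Therefore
\[
\Big(\sum_i\frac{N_i^2}{a_i^2}\Big)^{1/2}\leqslant\sum_{i\leqslant3}\frac{|N_i|}{a_i}+\sum_q\frac{|x_{j_q}N_{j_q}|}{a_{j_q}^2}
\]
on the support of $g$, and \eqref{abs} applies. This proves (1).

\emph{Step 4: failure of the formula.} The right-hand side of \eqref{GG2} is zero. Put
\[
u\triangleq gW=c\,\chi\,p_4(v_1)p_5(v_2)\,e^{-\alpha}.
\]
Off $E$ this function is smooth, and $\partial_\tau u=W\sum_i\delta_ig\,\partial_\tau\varphi_i$. So the left-hand side of \eqref{GG2} equals $\pm\int_Y\int_Z\partial_\tau u\dd\tau\dd v$.

For $v\notin C$, the inner integral vanishes. For $v\in C$, Lemma \ref{bumps}(3) shows that $u$ tends to $c\,p_4(v_1)p_5(v_2)$ as $\tau\uparrow\kappa(v)$, and to $0$ as $\tau\downarrow\kappa(v)$. Thus the left-hand side is
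\[
\pm\,c\int_Cp_4(v_1)p_5(v_2)\dd v\ne0.
\]
This proves (3) and the theorem.
\end{proof}

\begin{remark}\rm
In infinite codimension, differentiability along $S$ cannot be weakened to $g\in C^1_\F$ either. Consider the affine surface $D=S=\{z+x^0+z_1\Delta:z\in P_I\ell^2\}$ of \cite[Section 6]{WYZ}. Here $I$ is the set of odd integers, and $x^0,\Delta$ are supported on the even integers. The point $x^0$ has finite weight, $\Delta\in H^2$, and $\Delta_j\ne0$ for all even $j$. The weight is continuous and positive.

For $\chi\in C_c^\infty(\R)$, put $g(x)\triangleq\chi\big(\lim_{j\to\infty}(x_{2j}-x^0_{2j})/\Delta_{2j}\big)$ where the limit exists and is finite, and $g(x)\triangleq0$ elsewhere. Then $g$ is Borel and constant on slices, and $g=\chi(x_1)$ on $S$. For $L=I\setminus\{1\}$, condition \eqref{abs} holds. The left-hand side of \eqref{GG2} is $-\int\chi(s)(p_1w)'(s)\dd s$, which is nonzero for suitable $\chi$, while the boundary is empty.
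\end{remark}

\section{A Stokes-Type Identity}

Following \cite[Section 7]{WYZ}, let a sub-top form be a family $\mathbf g=(g_L)$, indexed by the sets $L$ of Section 2. Put
\[
(\delta\mathbf g)_J\triangleq-\sum_{i\in J}(-1)^{\#\{j\in J:\,j<i\}}\,\delta_ig_{J\setminus\{i\}},\qquad J\sim I_0,
\]
and
\[
\int_D\delta\mathbf g\triangleq\sum_J\int_D(\delta\mathbf g)_J\,n_J^S\dd\mu_S,\qquad\int_{\partial D}\mathbf g\triangleq\sum_L\int_{\partial^*D}g_L\,n_L^{\partial D}\dd\mu_{\partial D}.
\]
The series defining $(\delta\mathbf g)_J$ is needed only where $n_J^S\ne0$.

\begin{theorem}[Stokes-type theorem]\label{stokes}
Suppose that each pair $(g_L,L)$ satisfies the hypotheses of Theorem \ref{main} or of Corollary \ref{repair}, and that
\begin{equation}\label{sum}
\sum_L\sum_i\int_D\big|\delta_ig_L\,n^S_{(i,L)}\big|\dd\mu_S<\infty.
\end{equation}
Then both series above converge absolutely, and
\[
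\int_D\delta\mathbf g=\int_{\partial D}\mathbf g.
\]
\end{theorem}

\begin{proof}
The map $(i,L)\mapsto(i,L\cup\{i\})$ is a bijection from the pairs with $i\notin L$ onto the pairs $(i,J)$ with $i\in J$. By \eqref{sum} and Fubini's theorem,
\[
\int_D\delta\mathbf g=-\sum_L\sum_i\int_D\delta_ig_L\,n^S_{(i,L)}\dd\mu_S,
\]
with absolute convergence. Apply \eqref{GG2} to each $L$.
\end{proof}

\begin{remark}\rm
Condition \eqref{sum} is automatic for forms with finitely many nonzero coefficients. The corresponding condition in \cite{WYZ} lacks the factors $n^S_{(i,L)}$. On a half-space of $\ell^2$, it excludes even a nonzero constant coefficient, because $\sum_i|x_i|/a_i^2=\infty$ almost everywhere.
\end{remark}

\end{document}
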